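\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{geometry}
\usepackage{setspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{The Geodetic Hull Number is Hard for Rooted Directed Path Graphs but Easy for Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the geodetic hull number is NP-hard for rooted directed path graphs of diameter $3$.
We also compute it in polynomial time for interval graphs and, more generally, for chordal graphs of bounded leafage.
\end{abstract}

{\small
\begin{tabular}{lp{11.5cm}}
\textbf{Keywords:} & Geodetic convexity; hull number; interval graphs; rooted directed path graphs; strongly chordal graphs; leafage
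\end{tabular}
}

\section{Introduction}

In the {\it geodetic convexity} of a graph $G$, a set of vertices is {\it convex} if it contains all shortest paths between its elements.
A {\it hull set} is a set of vertices whose only convex superset is $V(G)$, and the {\it hull number} $h(G)$, introduced by Everett and Seidman \cite{es}, is the least order of a hull set.
Computing $h(G)$ is NP-hard for bipartite graphs \cite{acgnss}, partial cubes \cite{ak}, and $P_9$-free graphs \cite{dpr}, and it is W[1]-hard when parameterized by treewidth and solution size \cite{kms}.
Efficient algorithms are known for unit interval graphs, split graphs, and cographs \cite{dgkps}, and for distance-hereditary graphs \cite{kn}.

Bessy, Dourado, Penso, and Rautenbach \cite{bdpr} proved NP-hardness for chordal graphs, using graphs of diameter $3$.
Dourado, Penso, and Rautenbach \cite{dpr2} later obtained the analogous result for the convexity of induced paths of order $3$; adding a universal vertex turns it into hardness of $h(G)$ for chordal graphs of diameter $2$.
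It is natural to ask how far the hardness extends along the chain
$$\mbox{chordal}\supset\mbox{strongly chordal}\supset\mbox{rooted directed path}\supset\mbox{interval}\supset\mbox{unit interval}.$$
To our knowledge, the three middle classes were open.
For the closely related geodetic number, Chakraborty, Das, Foucaud, Gahlawat, and Lajou \cite{cdfgl} showed that hardness does reach interval graphs.

We settle all three classes.
Theorem \ref{thm:hard} strengthens the result of \cite{bdpr} to rooted directed path graphs of diameter $3$ whose host tree is a subdivided star, and to strongly chordal graphs of diameter $2$.
Theorem \ref{thm:easy} shows that, unless ${\rm P}={\rm NP}$, the hardness does not extend to interval graphs, nor to any class of chordal graphs whose host trees have a bounded number of leaves.
It also implies that the diameter $3$ cannot be lowered, and that the hull number of a chordal graph can be approximated within a constant factor.

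We first fix some terminology.
All graphs are finite, simple, and undirected.
Since the hull number is additive over components, we assume that input graphs are connected.
We write $[k]$ for $\{1,\ldots,k\}$.
The {\it hull} $H_G(S)$ is the intersection of the convex supersets of $S$, and a set is {\it concave} if its complement is convex.
A vertex is {\it simplicial} if its neighbors are pairwise adjacent.
Every hull set contains all simplicial vertices and meets every nonempty concave set.

A graph is {\it chordal} if each of its cycles of length at least $4$ has a chord.
Equivalently, it is the intersection graph of subtrees of a {\it host tree} \cite{ga}.
The least possible number of leaves of a host tree is the {\it leafage} \cite{lmw}, and {\it interval graphs} are the chordal graphs of leafage at most $2$.
A {\it rooted directed path graph} is the intersection graph of directed paths in a tree whose edges are directed away from a root.
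Such graphs are {\it strongly chordal}, that is, chordal and without an induced sun \cite{fa}.

A set $K$ of vertices is {\it closed} if, for every vertex outside $K$, its neighbors in $K$ are pairwise adjacent.
This is the convexity studied in \cite{dpr2}.
The smallest closed superset $\cl{S}$ of $S$ arises from $S$ by repeatedly adding a common neighbor of two nonadjacent vertices already present.
Clearly, $\cl{S}\subseteq H_G(S)$.

\section{Results}

Both theorems use the following known fact \cite{fj,sc}, whose short proof we include.

\begin{lemma}\label{lem:local}
In a chordal graph, every closed set that induces a connected subgraph is convex.
\end{lemma}
\begin{proof}
Suppose that such a set $K$ is not convex.
Then some shortest path $p_0\ldots p_d$ with $d\geq 2$ meets $K$ exactly in its ends, and $d\geq 3$ because $K$ is closed.
Let $Q$ be an induced path within $K$ between $p_0$ and $p_d$.
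The two paths form a cycle of length at least $2d$, which, by chordality, has at least $2d-3$ chords.
Every chord joins an inner vertex $p_i$ to an inner vertex of $Q$.
As $K$ is closed, each such $p_i$ has at most two neighbors on $Q$, and for $p_1$ and $p_{d-1}$ one of them is an end of $Q$.
Hence there are at most $2d-4$ chords, a contradiction.
\end{proof}

We begin with the hardness result.
As in \cite{bdpr}, simplicial vertices and disjoint concave sets use up the whole budget.
The clauses, however, are now tested one after the other along a single path.

\begin{theorem}\label{thm:hard}
Deciding whether $h(G)\leq k$, for a given graph $G$ and a given integer $k$, is NP-complete in each of the following cases.
\begin{itemize}
\item[(i)] $G$ is a rooted directed path graph of diameter $3$ whose host tree is a subdivided star.
\item[(ii)] $G$ is a strongly chordal graph with a universal vertex.
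\end{itemize}
\end{theorem}
\begin{proof}
Hulls are computable in polynomial time, so the problem is in NP.
Consider an instance of {\sc Satisfiability} with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$.
Let $L$ be the set of the $2n$ literals, and, for $y\in L$, let $i(y)$ be the index of the variable of $y$.
Let $N=n+m+1$, and let
$$D_i=\{x_i,\bar{x}_i\}\mbox{ for }i\in [n],\qquad D_{n+j}=C_j\mbox{ for }j\in [m],\qquad D_N=L.$$
The host tree consists of a directed path $0,1,\ldots,N,o$ and, for every $y\in L$, a directed path $o,1_y,\ldots,6_y$.
Write $[s,t]$ for the directed path from $s$ to $t$.
Let $G$ be the intersection graph of the following paths; see Figure \ref{fig:leg}.
\begin{itemize}
\item $z=[o,o]$, $p_0=[0,0]$, and $p_j=[j-1,j]$ for $j\in [N]$.
\item For every $y\in L$, the paths $u_y=[0,6_y]$, $g_y=[0,1_y]$, and
$$a_y=[3_y,4_y],\ \ b_y=[4_y,5_y],\ \ c_y=[1_y,2_y],\ \ d_y=[2_y,5_y],\ \ e_y=[5_y,6_y],\ \ f_y=[6_y,6_y].$$
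\item For every $j\in [N]$ and $y\in D_j$, a path $w_y^j$, which is $[j,3_y]$ if $j\leq n$, is $[j,1_y]$ if $n<j<N$, and is $[j,2_y]$ if $j=N$.
\end{itemize}

\begin{figure}[H]
\begin{center}
{\small
\begin{tabular}{l|ccccccc}
 & $o$ & $1_y$ & $2_y$ & $3_y$ & $4_y$ & $5_y$ & $6_y$\\ \hline
$g_y$, and $w_y^j$ for $n<j<N$ & $\bullet$ & $\bullet$ & & & & & \\
$w_y^N$ & $\bullet$ & $\bullet$ & $\bullet$ & & & & \\
$w_y^{i(y)}$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & & & \\
$u_y$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$\\ \hline
$a_y$ & & & & $\bullet$ & $\bullet$ & & \\
$b_y$ & & & & & $\bullet$ & $\bullet$ & \\
$c_y$ & & $\bullet$ & $\bullet$ & & & & \\
$d_y$ & & & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & \\
$e_y$ & & & & & & $\bullet$ & $\bullet$\\
$f_y$ & & & & & & & $\bullet$
\end{tabular}}
\end{center}
\caption{The paths that enter the branch of the literal $y$.}\label{fig:leg}
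\end{figure}

\noindent Call a vertex of $G$ {\it central} if it contains $o$.
The central vertices form a clique, and $z$ has only central neighbors.
The vertices $u_y$ form a dominating clique, and $f_{x_1}$ and $f_{\bar{x}_1}$ have no common neighbor, so $G$ has diameter $3$.
Let $k=4n+2$.
We show that the instance is satisfiable if and only if $h(G)\leq k$.

\medskip

\noindent First, fix a satisfying truth assignment, and let
$$S=\{p_0,z\}\cup\{f_y:y\in L\}\cup\{a_y:y\mbox{ is false}\}\cup\{b_y:y\mbox{ is true}\}.$$
Then $|S|=k$.
Write $v,v'\to v''$ if $v''$ is a common neighbor of the nonadjacent vertices $v$ and $v'$.
The following steps generate $V(G)$ from $S$.
\begin{itemize}
\item For every $y$, we have $p_0,z\to u_y$ and $p_0,z\to g_y$.
\item For every false $y$, we have $a_y,z\to w_y^{i(y)}$.
For $j=1,\ldots,n$ in turn, the false literal $y$ in $D_j$ gives $p_{j-1},w_y^j\to p_j$.
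\item For every true $y$, we have $p_{i(y)},z\to w_y^{i(y)}$, then $w_y^{i(y)},b_y\to d_y$, then $g_y,d_y\to c_y$, and then $c_y,z\to w_y^j$ for all $j$ with $y\in D_j$.
\item For $j=n+1,\ldots,N$ in turn, a true literal $y$ in $D_j$ gives $p_{j-1},w_y^j\to p_j$.
Now $p_N$ and $z$ generate all remaining central vertices.
\item For every false $y$, we have $w_y^N,a_y\to d_y$ and $g_y,d_y\to c_y$.
For every $y$, we have $d_y,f_y\to e_y$.
Finally, $a_y,e_y\to b_y$ for false $y$, and $w_y^{i(y)},b_y\to a_y$ for true $y$.
\end{itemize}
Hence $h(G)\leq k$.

\medskip

\noindent Conversely, let $S$ be a hull set of order at most $k$.
By Lemma \ref{lem:local}, a set $Z$ containing no vertex $u_y$ is concave provided that, for every vertex in $Z$, its neighbors outside $Z$ form a clique.
This applies to $\{a_y,b_y\}$, because the outside neighbors of $a_y$ contain $3_y$ and those of $b_y$ contain $5_y$.
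The $2n+2$ vertices $p_0$, $z$, and $f_y$ are simplicial.
Thus $S$ consists of these vertices and of exactly one of $a_y$ and $b_y$ for every $y\in L$.
Let $Y=\{y\in L:b_y\in S\}$.

\begin{claim}\label{claim:sat}
The set $Y$ contains no two complementary literals, and it meets every clause.
\end{claim}
\noindent {\it Proof of Claim \ref{claim:sat}:}
Otherwise, there is an index $j$ such that either $j\leq n$ and $D_j\subseteq Y$, or $n<j<N$ and $D_j\cap Y=\emptyset$.
Let $Z=\{p_j,\ldots,p_N\}\cup\bigcup_{y\in L}Z_y$, where
$$Z_y=\begin{cases}
\{b_y,c_y,d_y,e_y\}\cup\{w_y^i: y\in D_i,\ i\geq j,\ i>n\} & \mbox{if }y\notin Y,\\
\{a_y,c_y,d_y\}\cup\{w_y^i: y\in D_i\} & \mbox{if }y\in Y\mbox{ and }i(y)\geq j,\\
\emptyset & \mbox{otherwise.}
\end{cases}$$
The set $Z$ is nonempty and disjoint from $S$.
We obtain a contradiction by showing that it is concave.

Every central vertex in $Z$ is of the form $w_y^i$ with $i\geq j$, and all its noncentral neighbors lie in $Z$.
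The vertices $p_i$ with $i>j$ and the vertices $c_y$ in $Z$ also have only central neighbors outside $Z$.
By the choice of $j$, all vertices $w_y^j$ lie in $Z$, so every neighbor of $p_j$ outside $Z$ contains the node $j-1$.
If $y\notin Y$, then the neighborhoods of $b_y$, $d_y$, and $e_y$ outside $Z$ are the cliques $\{a_y,u_y\}$, $\{a_y,u_y,w_y^{i(y)}\}$, and $\{f_y,u_y\}$, respectively.
If $y\in Y$ and $i(y)\geq j$, then the neighborhoods of $a_y$ and $d_y$ outside $Z$ are the cliques $\{b_y,u_y\}$ and $\{b_y,e_y,u_y\}$, respectively.
This covers all vertices of $Z$.
$\Box$

\medskip

\noindent By Claim \ref{claim:sat}, making all literals in $Y$ true satisfies every clause, which proves (i).

For (ii), add a universal vertex to $G$.
The new graph is strongly chordal, since neither a cycle of length at least $4$ nor a sun has a universal vertex.
The new vertex is generated by $p_0$ and $z$, and it extends every clique considered above to a clique.
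Hence both directions of the argument remain valid.
\end{proof}

The host tree in the reduction has many leaves, and our second theorem shows that this is necessary.
We cut the host tree and certify the interaction of the two sides by a word of logarithmic length.
Partial solutions that support the same word are interchangeable, as in the usual rectangle argument of communication complexity.

\begin{theorem}\label{thm:easy}
A minimum hull set of a chordal graph $G$ of order $n$ and leafage $\ell$ can be computed in time $n^{O(\ell)}$.
In particular, the hull number of an interval graph can be computed in polynomial time.
\end{theorem}
\begin{proof}
We may assume that $G$ is not complete.
Habib and Stacho \cite{hs} showed that a representation of $G$ in a host tree $T$ with $\ell$ leaves can be found in polynomial time.
Let $T_v$ be the subtree of the vertex $v$, and let $Q_t=\{v:t\in V(T_v)\}$ be the {\it bag} of the node $t$.
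Contracting edges creates no additional leaves, so we may assume that the bags are the distinct maximal cliques of $G$.
In particular, $T$ has at most $n$ nodes.

We solve the following more general problem.
\begin{quote}
$(\ast)$ Given a set $A$ that contains all simplicial vertices, find a smallest set $S$ with $\cl{A\cup S}=V(G)$.
\end{quote}
Call every set $S$ with $\cl{A\cup S}=V(G)$ a {\it solution}, and call the smallest ones {\it optimal}.

To see that this suffices, let $X$ be the set of simplicial vertices, and let $A=H_G(X)$.
Each leaf of $T$ is the subtree of some vertex in $X$, and $A$ induces a connected subgraph, so the subtrees of the vertices in $A$ cover $T$.
Hence every superset of $A$ induces a connected subgraph, and Lemma \ref{lem:local} gives $H_G(X\cup S)=\cl{A\cup S}$ for every $S$.
Thus $X\cup S$ is a minimum hull set whenever $S$ is optimal.

\begin{claim}\label{claim:bag}
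If $S$ is optimal, then $|S\cap Q_t|\leq 2\deg_T(t)$ for every node $t$.
\end{claim}
\noindent {\it Proof of Claim \ref{claim:bag}:}
For every neighbor $t'$ of $t$, choose one vertex in $Q_t\setminus Q_{t'}$ and one in $Q_{t'}\setminus Q_t$.
These two vertices are nonadjacent, and every vertex in $Q_t\cap Q_{t'}$ is adjacent to both.
A vertex of $Q_t$ that lies in no neighboring bag is simplicial, and hence belongs to $A$.
Therefore, replacing $S\cap Q_t$ by the at most $2\deg_T(t)$ chosen vertices yields a solution.
$\Box$

\medskip

\noindent Root $T$ at a leaf.
A {\it segment} is a path $t_0\ldots t_q$ in $T$ with $q\geq 1$ whose inner nodes have degree $2$ and whose ends do not, indexed such that $t_0$ is the end farther from the root.
There are fewer than $2\ell$ segments.

Fix a segment, and map every node of $T$ to the index of the nearest node of the segment.
The image of $T_v$ is an interval $[\lambda(v),\rho(v)]$ of integers.
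Adjacent vertices have intersecting intervals.
For $0<i<q$, the interval of $v$ contains $i$ if and only if $v\in Q_{t_i}$, so two vertices whose intervals share such an index are adjacent.
Consequently,
\begin{equation}\label{eq:rule}
0<\rho(a)<\lambda(b)<q,\quad \lambda(v)\leq\rho(a),\quad\mbox{and}\quad \rho(v)\geq\lambda(b)
\qquad\mbox{imply}\qquad v\in\cl{\{a,b\}}.
\end{equation}
In what follows, ties between vertices are broken by a fixed linear order of $V(G)$.

A {\it gap} of a set $K$ is an interval $[i,j]$ with $0<i<j<q$ such that $i=\rho(a_0)$ and $j=\lambda(b_0)$ for some $a_0,b_0\in K$, and no value of $\lambda$ or $\rho$ on $K$ lies strictly between $i$ and $j$.
Its {\it length} is $j-i$.
If $a,b\in K$ and $0<\rho(a)<\lambda(b)<q$, then $[\rho(a),\lambda(b)]$ contains a gap of $K$, namely a shortest subinterval of the same form.

Let $[i,j]$ be a gap of a closed set $K$.
By (\ref{eq:rule}), no vertex outside $K$ has both $\lambda\leq i$ and $\rho\geq j$.
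Among the vertices outside $K$,
\begin{itemize}
\item let $u$ maximize $\rho(u)$ subject to $\lambda(u)\leq i$, and
\item let $v$ minimize $\lambda(v)$ subject to $\rho(v)\geq j$.
\end{itemize}
The gap is {\it open} if $u$ and $v$ exist and $\lambda(v)\leq\rho(u)$.
In this case $i<\lambda(v)\leq\rho(u)<j$, and {\it splitting} the gap means replacing $K$ by $\cl{K\cup\{u,v\}}$.
The new set has a gap in $[i,\lambda(v)]$ and a gap in $[\rho(u),j]$.
Hence it has a gap in $[i,j]$ of length at most $(j-i)/2$.

The next claim is the key observation.
Whenever the generating process passes through a gap, it generates the same two vertices $u$ and $v$.

\begin{claim}\label{claim:split}
Let $[i,j]$ be a gap of a closed set $K$, and let $P$ be a set of vertices such that
\begin{itemize}
\item[(a)] all vertices in $P\setminus K$ have $\lambda\leq i$, and some vertex in $\cl{K\cup P}\setminus K$ has $\rho\geq j$, or
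\item[(b)] all vertices in $P\setminus K$ have $\rho\geq j$, and some vertex in $\cl{K\cup P}\setminus K$ has $\lambda\leq i$.
\end{itemize}
Then the gap is open, and $u,v\in\cl{K\cup P}$.
\end{claim}
\noindent {\it Proof of Claim \ref{claim:split}:}
By symmetry, we may assume (a).
Let $a_0$ and $b_0$ be as in the definition of a gap.
Generate $\cl{K\cup P}$ from $K\cup P$ one vertex at a time, and let $x$ be the first vertex outside $K$ with $\lambda(x)>i$.
It exists, because every vertex outside $K$ with $\rho\geq j$ has $\lambda>i$.
Since $x\notin K\cup P$, it has two nonadjacent neighbors $a$ and $b$ that were present earlier.
As $K$ is closed, we may assume $a\notin K$.
The choice of $x$ gives $\lambda(a)\leq i$, and hence
$$i<\lambda(x)\leq\rho(a)<j.$$
Also $\rho(b)\geq\lambda(x)>i$.
If $\lambda(b)\leq\rho(a)$, then the intervals of $a$ and $b$ share the index $\min\{\rho(a),\rho(b)\}$, which lies strictly between $i$ and $j$, although $a$ and $b$ are nonadjacent.
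Thus $\lambda(b)>\rho(a)>i$, and the choice of $x$ gives $b\in K$.
Since $[i,j]$ is a gap of $K$, we obtain $\rho(x)\geq\lambda(b)\geq j$.

It follows that $u$ and $v$ exist and that $\lambda(v)\leq\lambda(x)\leq\rho(a)\leq\rho(u)$, so the gap is open.
Finally, (\ref{eq:rule}) yields $v\in\cl{\{a,b_0\}}$ and $u\in\cl{\{a_0,v\}}$.
$\Box$

\medskip

\noindent A {\it window} is a set $W$ of nine vertices with $0<\rho<q$ that has at most four vertices in each bag of an inner node of the segment.
Let $s_1$ minimize $\rho$ in $W$, and, for $k\in\{1,2\}$, let $s_{k+1}$ minimize $\rho$ among the vertices in $W$ with $\lambda>\rho(s_k)$.
These vertices exist: the vertices of $W$ with $\lambda\leq\rho(s_1)$ lie in one bag of an inner node, and so do those with $\rho(s_1)<\lambda\leq\rho(s_2)$.
We have
$$0<\rho(s_1)<\lambda(s_2)\leq\rho(s_2)<\lambda(s_3)<q.$$
For a closed set $K\supseteq W$ and $k\in\{1,2\}$, let $\gamma_k(K)$ be the leftmost among the shortest gaps of $K$ contained in $[\rho(s_k),\lambda(s_{k+1})]$.

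Let $\pi=k_1\ldots k_d$ be a word over $\{1,2\}$.
Let $K_0=\cl{A\cup W}$, and, for $r\in [d]$, let $K_r$ arise from $K_{r-1}$ by splitting $\gamma_{k_r}(K_{r-1})$.
The word is {\it admissible} for $W$ if each of these gaps is open, so that the whole sequence is defined.
The length of $\gamma_k$ is a positive integer less than $n$.
It never increases along the sequence, and each occurrence of the letter $k$ at least halves it.
Therefore,
\begin{equation}\label{eq:count}
\mbox{every admissible word has length at most $2\log_2 n$, and there are at most $2n^2$ of them.}
\end{equation}
Let $U_1$ be the set of vertices with $\rho<\lambda(s_2)$, and let $U_2=V(G)\setminus U_1$.
A set $P$ {\it $k$-supports} the admissible word $\pi$ if
$$K_r\subseteq\cl{K_{r-1}\cup P}\mbox{ for every $r$ with }k_r=k,\qquad\mbox{and}\qquad U_k\subseteq\cl{K_d\cup P}.$$
The admissible words can be listed, and this property can be tested, in polynomial time.

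\begin{claim}\label{claim:word}
Let $W$ be a window, and let $P_1$ and $P_2$ be sets such that $W\subseteq P_1$, all vertices in $P_1\setminus W$ have $\lambda\leq\rho(s_1)$, and all vertices in $P_2$ have $\rho\geq\lambda(s_3)$.
Then $P_1\cup P_2$ is a solution if and only if some word that is admissible for $W$ is $1$-supported by $P_1$ and $2$-supported by $P_2$.
\end{claim}
\noindent {\it Proof of Claim \ref{claim:word}:}
If there is such a word, then $\cl{A\cup P_1\cup P_2}$ contains $K_0,\ldots,K_d$ by induction, and hence it contains $U_1\cup U_2=V(G)$.

Conversely, let $P_1\cup P_2$ be a solution.
We build a word letter by letter, starting with the empty word.
Let $K$ be the last set in the current sequence, and, for $k\in\{1,2\}$, let $\gamma_k(K)=[i_k,j_k]$ and $M_k=\cl{K\cup P_k}$.
If some vertex in $M_1\setminus K$ has $\rho\geq j_1$, then append the letter $1$.
Otherwise, if some vertex in $M_2\setminus K$ has $\lambda\leq i_2$, then append the letter $2$.
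By Claim \ref{claim:split}, the word stays admissible, and, when the letter $k$ is appended, the new set is contained in $M_k$.
By (\ref{eq:count}), the process stops.
At that moment,
\begin{equation}\label{eq:stop}
\rho<j_1\leq\lambda(s_2)\mbox{ on }M_1\setminus K,\qquad\mbox{and}\qquad \lambda>i_2\geq\rho(s_2)\mbox{ on }M_2\setminus K.
\end{equation}

We show that $M_1\cup M_2$ is closed.
Let $x$ be a common neighbor of two nonadjacent vertices $a$ and $b$ in this set.
If both lie in the same set $M_k$, then so does $x$.
Otherwise, we may assume $a\in M_1\setminus K$ and $b\in M_2\setminus K$.
By (\ref{eq:stop}), we have $\lambda(x)\leq\rho(a)<\lambda(s_2)$ and $\rho(x)\geq\lambda(b)>\rho(s_2)$.
Hence $x$ is a common neighbor of the nonadjacent vertices $a$ and $s_2$ of $M_1$, and so $x\in M_1$.

The closed set $M_1\cup M_2$ contains $A\cup P_1\cup P_2$, and therefore equals $V(G)$.
By (\ref{eq:stop}), we have $M_1\setminus K\subseteq U_1$ and $M_2\setminus K\subseteq U_2$.
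Thus $U_1\subseteq M_1$ and $U_2\subseteq M_2$, and the word is supported as required.
$\Box$

\medskip

\noindent We can now describe the algorithm.
For a node $t$, let $V_t$ be the set of vertices $v$ such that $T_v$ contains only $t$ and descendants of $t$.
It is the disjoint union of $V_t\cap Q_t$ and the sets $V_{t'}$ for the children $t'$ of $t$.
A family of subsets of $V_t$ is {\it representative} if, for every optimal $S$, it has a member $P$ such that $(S\setminus V_t)\cup P$ is optimal.
Working towards the root, we compute a representative family ${\cal F}_t$ for every node $t$.
At the root, $V_t=V(G)$, so a smallest solution in ${\cal F}_t$ is optimal.

Let ${\cal F}'_t$ consist of all unions of a subset of $V_t\cap Q_t$ of order at most $2\deg_T(t)$ and one member of ${\cal F}_{t'}$ for each child $t'$ of $t$.
Applying Claim \ref{claim:bag} at $t$, and exchanging the parts of an optimal solution in the sets $V_{t'}$ one after the other, shows that ${\cal F}'_t$ is representative.
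If $\deg_T(t)\neq 2$, then let ${\cal F}_t={\cal F}'_t$.

Otherwise, $t$ is an inner node $t_c$ of a segment $t_0\ldots t_q$.
With the notation for this segment, $V_t=\{v:\rho(v)\leq c\}$ and $V_{t_0}=\{v:\rho(v)=0\}$.
Delete from ${\cal F}'_t$ every set with more than four vertices in the bag of some node of degree $2$.
Call a remaining set $P$ {\it short} if at most eight of its vertices have $\rho>0$, and {\it long} otherwise.
If $P$ is long, then its nine vertices with the largest values of $\rho$ form a window $W(P)$.
Let ${\cal F}_t$ consist of
\begin{itemize}
\item all short sets, and
\item for every window $W$ and every word $\pi$ admissible for $W$, one smallest long set $P$ with $W(P)=W$ that $1$-supports $\pi$, if there is any.
\end{itemize}

\begin{claim}\label{claim:rep}
The family ${\cal F}_t$ is representative.
\end{claim}
\noindent {\it Proof of Claim \ref{claim:rep}:}
Let $S$ be optimal, let $R=S\setminus V_t$, and choose $P\in{\cal F}'_t$ such that $P\cup R$ is optimal.
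By Claim \ref{claim:bag}, the set $P$ was not deleted.
If it is short, then it belongs to ${\cal F}_t$.
So let $P$ be long, and let $W=W(P)$.
All vertices in $P\setminus W$ have $\lambda\leq\rho\leq\rho(s_1)$, and all vertices in $R$ have $\rho>c\geq\lambda(s_3)$.
By Claim \ref{claim:word}, some admissible word $\pi$ is $1$-supported by $P$ and $2$-supported by $R$.
Hence ${\cal F}_t$ contains a set $P'$ with $W(P')=W$ and $|P'|\leq |P|$ that $1$-supports $\pi$.
By Claim \ref{claim:word} again, $P'\cup R$ is a solution, and it is no larger than $P\cup R$.
$\Box$

\medskip

\noindent It remains to bound the sizes of the families.
For an inner node $t_c$ of a segment, induction on $c$ shows that $P\cap V_{t_0}\in{\cal F}_{t_0}$ for every $P\in{\cal F}_{t_c}$.
Counting the short and the long sets separately, and using (\ref{eq:count}), we obtain
$$|{\cal F}_{t_c}|\leq (n+1)^8\,|{\cal F}_{t_0}|+2n^{11}\leq n^{O(1)}\,|{\cal F}_{t_0}|.$$
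This bound does not depend on $c$, so a whole segment contributes only one polynomial factor.
For every node $t$, the construction of ${\cal F}'_t$ multiplies the sizes of the families of its children and contributes a further factor of at most $(n+1)^{2\deg_T(t)}$.
The degrees of the nodes of degree other than $2$ sum to twice the number of segments, which is less than $4\ell$.
Hence all families have size $n^{O(\ell)}$.
The work at a node $t$ is polynomial in $n$ and $|{\cal F}'_t|$, which completes the proof.
\end{proof}

The hardness for chordal graphs also cannot be strengthened to inapproximability within every constant factor, unless ${\rm P}={\rm NP}$.

\begin{corollary}
For a noncomplete chordal graph $G$ of leafage $\ell$, a hull set of order at most $h(G)+6(\ell-2)<7h(G)$ can be computed in polynomial time, with an exponent independent of $\ell$.
\end{corollary}
\begin{proof}
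Let $T$, $X$, and $A=H_G(X)$ be as in the previous proof.
Each leaf of $T$ yields its own simplicial vertex, so $\ell\leq |X|\leq h(G)$.
The degrees of the nodes of degree at least $3$ sum to at most $3(\ell-2)$.
Hence the proof of Claim \ref{claim:bag} gives a set $Y$ of order at most $6(\ell-2)$ such that $A'=\cl{A\cup Y}$ contains the bags of all these nodes.

For a segment $\sigma$, let $G_\sigma$ be the interval graph induced by the union of its bags.
Every vertex outside $A'$ belongs to exactly one graph $G_\sigma$, and this graph contains all its neighbors.
Therefore, problem $(\ast)$ for $G$ and $A'$ decomposes into the independent instances of $(\ast)$ given by $G_\sigma$ and $A'\cap V(G_\sigma)$, each of which can be solved in polynomial time.
The union $S$ of their optimal solutions has order at most $h(G)-|X|$, because $A\subseteq A'$.
Now $X\cup Y\cup S$ is the desired hull set.
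\end{proof}

\noindent The diameter in Theorem \ref{thm:hard}(i) is best possible unless ${\rm P}={\rm NP}$.
Indeed, consider a rooted directed path graph of diameter at most $2$.
Any two of its paths meet a common directed path, so their first nodes are comparable in the rooted tree.
Hence all first nodes lie on one directed path $R$.
Two directed paths meet exactly if one contains the first node of the other, so restricting all paths to $R$ gives an interval representation, and Theorem \ref{thm:easy} applies.

Solving $(\ast)$ with $A=X$ also determines the hull number in the convexity of induced paths of order $3$ in time $n^{O(\ell)}$, which extends the polynomial-time solvability for unit interval graphs shown in \cite{dpr2}.
We have not optimized the exponent in Theorem \ref{thm:easy}, and we leave open whether its running time can be improved to $f(\ell)\,n^{O(1)}$ for some function $f$.

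\end{document}
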